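\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}

\newcommand{\PG}{\mathcal{P}\Gamma}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Graph-Associahedra and Reversed Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph-associahedron is carved from a simplex by one truncation for each tube of a graph. Carr and Devadoss showed that it is a simple polytope whose faces are the tubings. We give a short, self-contained proof by undoing the truncations. This shows that a set of facets has a common point unless some tube, or the whole graph, is covered by members of the set that were cut after it. The proof applies to every graph, every admissible order of the cuts, and every choice of cutting hyperplanes.
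\end{abstract}

\maketitle

\baselineskip=15pt

\section{Introduction}

Graph-associahedra arise in several subjects, from blow-ups of Coxeter complexes \cite{cd, djs} to generalized permutohedra \cite{pos}. Following the treatment of the associahedron and the cyclohedron by Shnider and Stasheff \cite[Appendix B]{sta}, Carr and Devadoss defined them by truncating a simplex, and proved that the faces of the result are the tubings of the graph \cite[Theorem 2.6]{cd}. Their argument moves forward through the truncations, attaching a poset to every intermediate polytope. So does the closest relative of our proof, due to Feichtner and Kozlov \cite[Section 3]{fk}, which shows that each combinatorial blow-up carries a building set to a building set and preserves its nested sets. Other proofs construct a particular polytope with the right faces, from a Minkowski sum \cite{fs, pos}, a fan \cite{zel}, or explicit coordinates \cite{dev, dp}. This must then be identified with the truncated simplex, as is done for the Minkowski sum in \cite[Section 1.5]{bp}.

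This paper moves backward instead, and follows a single set of facets. Undoing a truncation replaces a tube by its nodes, so undoing many of them merely takes a union. The result is a covering condition in which the graph plays no part, and a few lines show that this condition singles out the tubings. No intermediate posets, nested sets, coordinates or fans are needed, and maximal tubings never have to be described.

Section~\ref{s:trunc} states the theorem of Carr and Devadoss (Theorem~\ref{t:main}) and proves it from the covering condition (Lemma~\ref{l:cover}). Section~\ref{s:build}, which is not needed for the proof, shows that the same condition gives the faces of nestohedra (Proposition~\ref{p:nested}).

\section{Truncating the Simplex}
\label{s:trunc}

\subsection{}

Fix a finite graph $\Gamma$ with node set $V$. We take $n=|V|\geq 2$, since one node gives only a point. A nonempty set of nodes is \emph{connected} if it induces a connected subgraph.

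\begin{defn}
A \emph{tube} is a connected proper subset of $V$. Two tubes are \emph{compatible} if one contains the other or their union is not connected. A \emph{tubing} is a set of pairwise compatible tubes; when $\Gamma$ is disconnected, it may not include all the components of $\Gamma$.
\end{defn}

\begin{rem}
The incompatible pairs are those called intersecting or adjacent in \cite{cd}, where the union of adjacent tubes must be allowed to equal $V$. The clause on components is made explicit in \cite{df}. Both conventions are forced by the graphs with two nodes, whose polytope is a segment with two disjoint facets.
\end{rem}

Faces of a polytope are taken to be nonempty, and include the polytope itself. A set of facets \emph{meets} if its members have a common point; in particular, the empty set meets. A $d$-polytope is \emph{simple} if no $d+1$ facets meet. We use one textbook fact \cite[Section 2.5]{zie}: if a set $S$ of facets of a simple polytope meets, then $\bigcap S$ has codimension $|S|$ and lies in no facet outside $S$. Thus the face poset of a simple polytope is the collection of sets of facets that meet, under reverse inclusion.

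To \emph{truncate} a polytope $Q$ along a proper face $f$, choose an affine function $\ell$ that is negative at the vertices of $f$ and positive at all other vertices, and pass to $Q\cap\{\ell\geq 0\}$. Such a function is obtained by slightly shifting a supporting hyperplane of $f$.

\subsection{}

Let $\triangle$ be an $(n-1)$-simplex whose facets are named by the nodes of $\Gamma$. A set of these facets meets exactly when it is not all of $V$. List the tubes as $t_1,\dots,t_m$, in such a way that
\begin{equation}
\label{e:order}
\text{no set on the list contains an earlier one,}
\end{equation}
and put $t_0=V$ in front. Any listing by decreasing size will do; this is the order of increasing dimension used in \cite{cd}.

\begin{defn}
\label{d:poly}
Let $P_0=\triangle$. For $1\leq i\leq m$, obtain $P_i$ by truncating $P_{i-1}$ along what remains of the face of $\triangle$ in which the facets $v\in t_i$ meet. The \emph{graph-associahedron} is $\PG=P_m$.
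\end{defn}

\noindent Lemma~\ref{l:cover} will confirm that each of these faces is still present when its turn comes.

\begin{thm}[Carr and Devadoss]
\label{t:main}
For any graph $\Gamma$, the convex polytope $\PG$ is simple of dimension $n-1$. It has one facet for each tube, and a set of facets meets if and only if the corresponding tubes form a tubing. Hence the face poset of $\PG$ is the set of tubings under reverse inclusion.
\end{thm}

\begin{cor}
The combinatorial type of $\PG$ depends neither on the listing nor on the cutting hyperplanes.
\end{cor}

\noindent The proof of the theorem closes this section. An example shows the method.

\begin{exmp}
Let $\Gamma$ be the path $a\,\text{--}\,b\,\text{--}\,c\,\text{--}\,d$, with tubes listed as
$$abc,\ \ bcd,\ \ ab,\ \ bc,\ \ cd,\ \ a,\ \ b,\ \ c,\ \ d.$$
Do the facets of the tubes $ab$ and $c$ meet? Undoing the last seven cuts turns this into the same question for the original facets $a,b,c$. These were separated by the cut $abc$, so the answer is no. For the tubes $ab$ and $d$, we are led to the original facets $a,b,d$. These meet in the tetrahedron and neither of the first two cuts separates them, so the answer is yes.
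\end{exmp}

\subsection{}

We begin with a single cut. The rule below is the polar form of the usual description of a stellar subdivision \cite[Section 2.1.5]{koz}, and we include its proof.

\begin{lem}
\label{l:cut}
Let $Q$ be a simple polytope, let $A$ be a nonempty set of facets meeting in a face $f$, and let $Q'$ be a truncation of $Q$ along $f$.
\begin{enumerate}
\item $Q'$ is simple, of the same dimension as $Q$. Its facets are a new facet $[A]$ and the remains of the facets of $Q$ other than $f$, which keep their names.
\item Given a set $S$ of facets of $Q'$, form $S^-$ by replacing $[A]$, if it occurs, with the members of $A$. Then $S$ meets in $Q'$ if and only if $A\not\subseteq S$ and $S^-$ meets in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\ell$ takes both signs on $Q$, so the dimension is unchanged and $[A]=Q\cap\{\ell=0\}$ is a facet of $Q'$. Every facet of $Q$ other than $f$ has a vertex where $\ell>0$, and so survives, while $f$ is removed entirely. This gives the list of facets.

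Let $g$ be the intersection in $Q$ of the old facets in $S$. The intersection of $S$ in $Q'$ is $g\cap\{\ell=0\}$ if $[A]\in S$, and $g\cap\{\ell\geq0\}$ otherwise. If $A\subseteq S$, then $g\subseteq f$ and $S$ does not meet. If $g$ is empty, neither $S$ nor $S^-$ meets. In the remaining case $g\not\subseteq f$, because $Q$ is simple, so $g$ has a vertex where $\ell>0$. If $[A]\notin S$, both $S$ and $S^-$ therefore meet. If $[A]\in S$, then $S$ meets exactly when $g$ also has a vertex where $\ell<0$. This says that $g\cap f\neq\emptyset$, or that $S^-$ meets, and (2) follows.

Finally, if $S$ meets then $A\not\subseteq S$, so $|S|\leq|S^-|\leq\dim Q$. Thus $Q'$ is simple.
\end{proof}

Now we undo all the cuts. For a set $T$ of tubes and $0\leq i\leq m$, write
$$U_i \ = \ \bigcup\,\{\,t_j\in T \ : \ j>i\,\}$$
for the set of nodes covered by the members of $T$ that come after $t_i$.

\begin{lem}
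\label{l:cover}
The polytope $P_m$ is well defined and simple of dimension $n-1$, with facets $[t_1],\dots,[t_m]$. The facets $[t]$, $t\in T$, meet if and only if
\begin{equation}
\label{e:cover}
t_i\not\subseteq U_i \qquad\text{for all } \ 0\leq i\leq m.
\end{equation}
\end{lem}

\begin{proof}
The original facets $v\in t_i$ meet in $\triangle$, and $t_i$ contains none of $t_1,\dots,t_{i-1}$. By Lemma~\ref{l:cut}, these facets survive and continue to meet through the first $i-1$ cuts. Inductively, then, the $i$-th cut is an instance of Lemma~\ref{l:cut} with $A=t_i$, and $P_i$ is simple of dimension $n-1$. A facet is lost only when $t_i$ is a singleton $\{v\}$, and the lost facet is $v$. So the facets of $P_m$ are the $[t_i]$.

Consider the sets
$$S_i \ = \ U_i \ \cup \ \{\,[t_j] \ : \ t_j\in T,\ j\leq i\,\}.$$
Each $S_i$ consists of facets of $P_i$, since by \eqref{e:order} a node $v\in U_i$ has its singleton listed after $t_i$. Replacing $[t_i]$ by the nodes of $t_i$ turns $S_i$ into $S_{i-1}$. Hence Lemma~\ref{l:cut} gives, for $1\leq i\leq m$,
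$$S_i \text{ meets in } P_i \quad\Longleftrightarrow\quad t_i\not\subseteq U_i \ \text{ and } \ S_{i-1} \text{ meets in } P_{i-1}.$$
At one end of this chain, $S_m=\{[t]:t\in T\}$. At the other, $S_0=U_0$ meets in $\triangle$ if and only if $t_0\not\subseteq U_0$.
\end{proof}

\subsection{}

So far the edges of $\Gamma$ have not been used. They enter through the following familiar observation.

\begin{lem}
\label{l:conn}
If pairwise compatible tubes cover a connected set $u$, then one of them contains $u$.
\end{lem}

\begin{proof}
Among the given tubes that intersect $u$, let $s$ be maximal. If $u\not\subseteq s$, some edge joins $u\cap s$ to a node $w\in u\setminus s$, and $w$ lies in another given tube $s'$. Then $s\cup s'$ is connected, so compatibility forces $s\subsetneq s'$, against the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:cover}, it suffices to show that a set $T$ of tubes is a tubing if and only if it satisfies \eqref{e:cover}.

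Suppose $T$ is not a tubing. If it has two incompatible members, their union is connected and so equals some $t_i$, possibly $t_0$. Both are proper subsets of $t_i$, so both come after it, and $t_i\subseteq U_i$. Otherwise $T$ includes all the components of $\Gamma$, and $t_0\subseteq U_0$.

Suppose $T$ is a tubing and $t_i\subseteq U_i$. If $t_i$ is connected, Lemma~\ref{l:conn} places it inside a later tube, which \eqref{e:order} forbids. If not, then $t_i=V$ and $\Gamma$ is disconnected. The same lemma shows that each component of $\Gamma$ lies in, and hence equals, a member of $T$. This too is forbidden.
\end{proof}

\section{Extending to Building Sets}
\label{s:build}

\subsection{}

The proof of Lemma~\ref{l:cover} works verbatim for any list of nonempty proper subsets of $V$ that includes the singletons and satisfies \eqref{e:order}. In this generality the order of the cuts matters, and \eqref{e:cover} records exactly how.

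\begin{exmp}
Let $V=\{a,b,c,d\}$, and cut along $ab$, $bc$ and then the singletons. The facets $[bc]$ and $[a]$ do not meet, since these two sets cover the earlier set $ab$. If $bc$ is cut before $ab$, they do meet.
\end{exmp}

\subsection{}

The following notions come from \cite{fk, fs, pos}.

\begin{defn}
A \emph{connected building set} is a family $\B$ of nonempty subsets of $V$ that contains $V$, all singletons, and the union of any two of its members that intersect. A subfamily $T\subseteq\B\setminus\{V\}$ is \emph{nested} if no union of two or more pairwise incomparable members of $T$ belongs to $\B$.
\end{defn}

The next result is known \cite{bp, fk}, but the covering condition reduces its proof to a paragraph.

\begin{prop}
\label{p:nested}
Truncate $\triangle$ along the members of $\B\setminus\{V\}$, in any order satisfying \eqref{e:order}. The result is a simple polytope whose face poset is the collection of nested families under reverse inclusion.
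\end{prop}

\begin{proof}
If two or more incomparable members of $T$ have union $t_i$, they all come after $t_i$, and \eqref{e:cover} fails. Conversely, suppose $t_i\subseteq U_i$. Among the members of $T$ that come after $t_i$ and intersect it, let $s_1,\dots,s_r$ be the maximal ones. They cover $t_i$, so $r\geq2$ by \eqref{e:order}. Their union equals $t_i\cup s_1\cup\dots\cup s_r$, which lies in $\B$. Thus $T$ is not nested.
\end{proof}

\begin{rem}
Lemma~\ref{l:cover} is an iteration of a classical rule, and our contribution is its use in proving Theorem~\ref{t:main}. A general calculus of iterated stellar subdivisions is developed by Solecki \cite{sol}, including independence of the order for families of faces closed under those unions that are faces.
\end{rem}

\begin{rem}
The tiling of blown-up Coxeter complexes in \cite[Theorem 3.7]{cd} is obtained by recognizing each chamber as the truncated simplex of Definition~\ref{d:poly}. Since Theorem~\ref{t:main} is proved for that polytope itself, it describes the faces of these tiles with no further comparison.
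\end{rem}

\end{document}
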